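# The variance functional characterizes CAT(0) spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim and Pass proved that a complete Riemannian manifold is simply connected and nonpositively curved if and only if the variance is displacement convex. They deduced a Jensen inequality for the variance at Wasserstein barycenters. We prove that this Jensen inequality, tested only on three two-point measures, characterizes CAT(0) spaces among all complete geodesic spaces. We also show that a complete geodesic space is CAT(0) exactly when the variance is displacement convex and metric differentials of Lipschitz surfaces are almost everywhere Euclidean. No smoothness, local compactness, dimension bound or reference measure is assumed. As applications, we prove a converse to Sturm's contraction theorem for Fréchet means and remove the tangent space hypothesis from a theorem of Kell.

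## 1. Introduction

Throughout, $(X,d)$ is a complete geodesic space and $1\le p<\infty$. Geodesics are minimizing, have constant speed, and may be constant. When geodesics are unique, $[x,y]_s$, $0\le s\le 1$, denotes the geodesic from $x$ to $y$. The space is CAT(0) if and only if
$$d^2(z,\gamma_s)\le(1-s)d^2(z,\gamma_0)+s\,d^2(z,\gamma_1)-s(1-s)d^2(\gamma_0,\gamma_1)\tag{1}$$
for all $z\in X$, all geodesics $\gamma:[0,1]\to X$ and all $s\in[0,1]$. It is a *Busemann space* if $t\mapsto d(\gamma_t,\eta_t)$ is convex for all geodesics $\gamma,\eta$.

Let $P_2(X)$ be the space of Radon probability measures with finite second moment, with the Wasserstein distance $W_2$. Put
$$\operatorname{var}_p(\mu)=\inf_{w\in X}\int d^p(x,w)\,d\mu(x),\qquad \sigma_p=\operatorname{var}_p^{1/p}.$$
The usual variance is $\operatorname{var}_2$. A functional is *displacement convex* if it is convex along every geodesic of $P_2(X)$. A *barycenter* of $\Omega\in P_2(P_2(X))$ is a minimizer of
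$$\mathcal F_\Omega(\nu)=\int W_2^2(\nu,\mu)\,d\Omega(\mu).$$
A *two-point measure* is a measure $\mu_{xy}=\frac12(\delta_x+\delta_y)$. It satisfies $\operatorname{var}_p(\mu_{xy})=2^{-p}d^p(x,y)$.

We use Kirchheim's theorem [Ki]: if $U\subset\mathbb R^2$ is open and $u:U\to X$ is Lipschitz, then for almost every $q\in U$ there is a seminorm $N_q$, the *metric differential*, such that
$$d(u(q+a),u(q+b))=N_q(a-b)+o(|a|+|b|).\tag{2}$$
We say that $X$ has **property (ET)** if, for every such $u$, the function $N_q^2$ is a quadratic form for almost every $q$. This is the version for Lipschitz maps of a notion of Lytchak and Wenger [LW, §11]. Riemannian manifolds have (ET), by Rademacher's theorem.

### Previous results

Kim and Pass [KP, Theorems 2.1 and 2.2] proved that a complete Riemannian manifold is simply connected with nonpositive sectional curvature, that is, CAT(0), if and only if $\operatorname{var}_2$ is displacement convex. On compact convex domains of such manifolds they also proved [KP, Theorem 3.6] that every barycenter $\bar\mu$ of $\Omega$ satisfies
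$$\operatorname{var}_2(\bar\mu)\le\int\operatorname{var}_2(\mu)\,d\Omega(\mu).\tag{3}$$

The closest results for metric spaces that I know are the following.

* Sturm [St] characterized CAT(0) spaces by a different inequality, the variance inequality (11) below, which contains (1) as a special case. He also proved that in CAT(0) spaces the Fréchet mean is 1-Lipschitz for $W_1$.
* Foertsch, Lytchak and Schroeder [FLS] proved that Busemann spaces satisfying the Ptolemy inequality are CAT(0).
* Kell [Ke2] proved that a Busemann space is CAT(0) if projections onto convex sets in the $\ell^2$-product $X\times_2\mathbb R$ are nonexpansive, provided that its blow-up tangent spaces are also Busemann or that it is uniformly convex. Bačák [Ba, Problem 2.2] asks under which conditions nonexpansive projections force a Busemann space to be CAT(0).
* For lower Ricci bounds, Han and Liu [HL1, HL2] proved that a Jensen inequality for the entropy at Wasserstein barycenters excludes Finsler geometry and characterizes $\mathrm{RCD}(K,N)$ spaces, $1<N<\infty$.

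### New results

**Theorem A.** *Let $X$ be a complete geodesic space and $1\le p<\infty$. The following are equivalent.*

**(a)** *$X$ is CAT(0).*

**(b)** *$\operatorname{var}_p$ is displacement convex and $X$ has (ET).*

**(c)** *For any two-point measures $\mu_1,\mu_2,\mu_3$, the functional $\frac13\sum_i W_2^2(\cdot,\mu_i)$ has a minimizing sequence $(\nu_n)$ with*
$$\limsup_n\operatorname{var}_p(\nu_n)\le\tfrac13\sum_i\operatorname{var}_p(\mu_i).$$

**(d)** *For every $\Omega\in P_2(P_2(X))$ and $\nu\in P_2(X)$ there is $\nu'\in P_2(X)$ with*
$$\mathcal F_\Omega(\nu')+W_2^2(\nu,\nu')\le\mathcal F_\Omega(\nu)\qquad\text{and}\qquad\sigma_p(\nu')\le\int\sigma_p\,d\Omega .$$

For Riemannian manifolds and $p=2$, the equivalence of (a) and (b) is the main theorem of [KP].

Condition (c) involves no infinitesimal hypothesis and does not presuppose that barycenters exist. It holds as soon as, for each triple, *some* barycenter satisfies Jensen's inequality. In proper geodesic spaces barycenters exist [LL]. Hence **a proper geodesic space is CAT(0) if and only if it satisfies the Kim–Pass inequality (3).** This is a counterpart, for upper sectional curvature bounds, of the theorem of Han and Liu.

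If $\nu=\bar\mu$ is a barycenter, then (d) forces $\nu'=\bar\mu$. So (3) improves, in every complete CAT(0) space, to
$$\sqrt{\operatorname{var}_2(\bar\mu)}\le\int\sqrt{\operatorname{var}_2(\mu)}\,d\Omega(\mu).$$
Equality holds for families of two-point measures on the line. The implication (a)⇒(d) follows quickly from Sturm's results. The substance of Theorem A lies in the converse implications.

These rest on a geometric theorem. Consider the $p$-Busemann condition (cf. [Ke1]):

> $(\mathrm B_p)$ The function $t\mapsto d^p(\gamma_t,\eta_t)$ is convex for all geodesics $\gamma,\eta$.

It holds in Busemann spaces, and it implies that geodesics are unique.

**Theorem B.** *A geodesic space with (ET) that satisfies $(\mathrm B_p)$ for some $p<\infty$ is CAT(0). In particular, Busemann spaces with (ET) are CAT(0).*

This contains the theorem of [FLS], because the Ptolemy inequality passes to metric differentials and Ptolemaic norms are Euclidean [Sc].

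**Corollary C.** *For a complete geodesic space $X$, each of the following is equivalent to being CAT(0).*

1. *There are $p<\infty$ and a map $b:X^3\to X$ such that $b(\mathbf x)$ minimizes $\sum_i d^2(\cdot,x_i)$ and $d^p(b(\mathbf x),b(\mathbf y))\le\frac13\sum_i d^p(x_i,y_i)$ for all $\mathbf x,\mathbf y\in X^3$.*
2. *$X$ is a Busemann space, and the nearest point projection onto each geodesic segment of $X\times_2\mathbb R$ is single-valued and 1-Lipschitz.*

Part 1 is a converse to Sturm's contraction theorem. Part 2 removes the additional hypothesis from Kell's theorem and gives an answer to Bačák's problem.

Theorem A is sharp in two respects. Property (ET) cannot be dropped from (b), and three measures cannot be replaced by two in (c). Indeed, barycenters of two measures lie on geodesics, and by Lemma 2 below $\operatorname{var}_p$ is displacement convex over every strictly convex normed plane. One might expect displacement convexity alone to characterize Busemann spaces. This is also false.

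**Proposition D.** *There is a complete smooth reversible Finsler plane on which $\operatorname{var}_2$ is displacement convex but which is not a Busemann space.*

## 2. Displacement convexity

**Lemma 1.** *Let $f:[0,1]\to\mathbb R$ be continuous. Suppose that for each $t\in(0,1)$ we have $2f(t)\le f(t-h)+f(t+h)$ for all sufficiently small $h>0$. Then $f$ is convex.*

*Proof.* Otherwise, after subtracting an affine function, $f$ vanishes at the ends of some interval and has a positive maximum on it. The hypothesis fails at the leftmost maximum point. ∎

For $f\ge0$, the hypothesis is automatic at the zeros of $f$.

**Lemma 2.** *$\operatorname{var}_p$ is displacement convex if and only if $(\mathrm B_p)$ holds.*

*Proof.* Assume displacement convexity, and let $\gamma,\eta$ be geodesics with $\gamma_t\ne\eta_t$. For $s,s'$ near $t$, the optimal coupling of $\mu_{\gamma_s\eta_s}$ and $\mu_{\gamma_{s'}\eta_{s'}}$ matches $\gamma_s$ with $\gamma_{s'}$ and $\eta_s$ with $\eta_{s'}$. So $s\mapsto\mu_{\gamma_s\eta_s}$ is a geodesic near $t$, and $d^p(\gamma_s,\eta_s)$ is convex there. Lemma 1 gives $(\mathrm B_p)$.

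Conversely, assume $(\mathrm B_p)$. Let $(\mu_t)$ be a geodesic and $0<t<1$. Glue optimal couplings to obtain random points $Y_0,Y_t,Y_1$ with laws $\mu_0,\mu_t,\mu_1$ such that $(Y_0,Y_t)$ and $(Y_t,Y_1)$ are optimal. We have
$$d^2(Y_0,Y_1)\le\frac{d^2(Y_0,Y_t)}t+\frac{d^2(Y_t,Y_1)}{1-t}.$$
The right side has expectation $W_2^2(\mu_0,\mu_1)$, so equality holds almost surely. This means that $Y_t=[Y_0,Y_1]_t$. For any $w_0,w_1\in X$ it follows that
$$\mathbb E\,d^p(Y_t,[w_0,w_1]_t)\le(1-t)\,\mathbb E\,d^p(Y_0,w_0)+t\,\mathbb E\,d^p(Y_1,w_1).$$
Take the infimum over $w_0,w_1$. ∎

## 3. Proof of Theorem B

In CAT(0) spaces, energy is strongly convex along geodesic homotopies [KS]. We derive this strong convexity directly from $(\mathrm B_p)$ and (ET), and then deduce (1).

Fix $x,y,z\in X$. For $s,t\in[0,1]$ set
$$u(s,t)=\big[[z,x]_t,[z,y]_t\big]_s,\qquad \ell(t)=d([z,x]_t,[z,y]_t).$$
The function $\ell$ is Lipschitz, and $u(\cdot,t)$ is a geodesic of speed $\ell(t)$. By $(\mathrm B_p)$,
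$$d(u(s,t),u(s,t'))\le M(s)|t-t'|,\qquad M(s)=\big((1-s)d^p(z,x)+s\,d^p(z,y)\big)^{1/p}.$$
Thus $u$ is Lipschitz. By (ET), there is a Borel set $E\subset(0,1)^2$ of full measure on which (2) holds and $N_{(s,t)}^2$ is a quadratic form. On $E$, put $G(s,t)=N_{(s,t)}(0,1)^2$. Then $G$ is measurable and $G(s,t)\le M(s)^2$.

For almost every $t\in(0,1)$, the derivative $\ell'(t)$ exists and the set $S=\{s:(s,t)\in E\}$ has full measure. Fix such a $t$. We claim that for all $s\in S$,
$$G(s,t)\le(1-s)d^2(z,x)+s\,d^2(z,y)-s(1-s)\ell'(t)^2.\tag{4}$$

If $\ell(t)=0$, then $\ell'(t)=0$ and $d(z,x)=d(z,y)$. In this case (4) is the bound $G\le M^2$.

Assume now that $\ell(t)>0$. Abbreviate $\ell=\ell(t)$, $\ell'=\ell'(t)$ and $N_s=N_{(s,t)}$. Since $N_s(1,0)=\ell$, completing the square gives functions $\beta$ and $j\ge0$ on $S$ with
$$N_s(\xi,\tau)^2=(\ell\xi+\beta(s)\tau)^2+j(s)\tau^2,\qquad G(s,t)=\beta(s)^2+j(s).\tag{5}$$

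**Step 1: $\beta$ is affine with slope $\ell'$.** Let $s_1<s_2$ lie in $S$, and let $R>0$ and $\tau=\pm1$. For small $h>0$, the triangle inequality gives
$$\begin{aligned}(s_2-s_1)\,\ell(t+\tau h)\le{}& d\big(u(s_1,t+\tau h),u(s_1+Rh,t)\big)+(s_2-s_1-2Rh)\,\ell\\&+d\big(u(s_2-Rh,t),u(s_2,t+\tau h)\big).\end{aligned}$$
Subtract $(s_2-s_1)\ell$, divide by $h$, and let $h\downarrow0$. By (2),
$$\tau(s_2-s_1)\ell'\le N_{s_1}(R,-\tau)+N_{s_2}(R,\tau)-2R\ell .$$
By (5), the right side tends to $\tau(\beta(s_2)-\beta(s_1))$ as $R\to\infty$. Using both signs of $\tau$, we get $\beta(s)=\beta_0+\ell's$ on $S$ for a constant $\beta_0$.

**Step 2: $j$ is convex on $S$.** Here convexity means that the convexity inequality holds for any three points of $S$. For $K>0$, put
$$\varphi(s)=(K-\beta_0-\ell's)/\ell.$$
This function is affine. Hence, on any compact subinterval of $(0,1)$ and for small $h>0$, the curve $s\mapsto u(s+h\varphi(s),t+h)$ is a geodesic. By $(\mathrm B_p)$, the function
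$$s\mapsto h^{-p}\,d^p\big(u(s,t),u(s+h\varphi(s),t+h)\big)$$
is convex there. For $s\in S$, its limit as $h\downarrow0$ is
$$N_s(\varphi(s),1)^p=(K^2+j(s))^{p/2}.$$
This function is therefore convex on $S$, and so is
$$j=\lim_{K\to\infty}\tfrac2pK^{2-p}\big((K^2+j)^{p/2}-K^p\big).$$

**Step 3: conclusion.** By (5) and Steps 1 and 2, the function $G(s,t)-\ell'^2s^2$ is convex on $S$. Apply this to $s_1<s<s_2$, use $G(s_i,t)\le M(s_i)^2$, and let $s_1\to0$ and $s_2\to1$ within $S$. The result is (4).

By Fubini's theorem, for almost every $s$ the inequality (4) holds for almost every $t$. For such $s$, the Lipschitz curve $u(s,\cdot)$ joins $z$ to $[x,y]_s$ and has metric speed $\sqrt{G(s,\cdot)}$ almost everywhere. Therefore
$$d^2(z,[x,y]_s)\le\int_0^1G(s,t)\,dt\le(1-s)d^2(z,x)+s\,d^2(z,y)-s(1-s)\int_0^1\ell'(t)^2dt .$$
Finally, $\int_0^1\ell'^2\ge(\ell(1)-\ell(0))^2=d^2(x,y)$. This proves (1) for almost every $s$, and by continuity for all $s$. ∎

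Together with Lemma 2, this proves **(b)⇒(a)** in Theorem A.

## 4. Proof of (c)⇒(b)

For a triple $\mathbf x=(x_1,x_2,x_3)$, let
$$f_{\mathbf x}(m)=\tfrac13\sum_i d^2(m,x_i).$$
A *mean sequence* of $\mathbf x$ is a minimizing sequence of $f_{\mathbf x}$. Call two triples $\mathbf x,\mathbf y$ *separated* if
$$\min_{i,k}d(x_i,y_k)>3\max(\operatorname{diam}\mathbf x,\operatorname{diam}\mathbf y).$$
We use two conditions.

> $(\mathrm M_p)$ Any separated triples $\mathbf x,\mathbf y$ have mean sequences $(m_n),(m_n')$ with $\limsup d^p(m_n,m_n')\le\frac13\sum_i d^p(x_i,y_i)$.
>
> $(\mathrm J_p)$ If $\mathbf x$ and $(z,z,z)$ are separated, then $\mathbf x$ has a mean sequence $(m_n)$ with $\limsup d^p(m_n,z)\le\frac13\sum_i d^p(x_i,z)$.

Every mean sequence of $(z,z,z)$ converges to $z$, so $(\mathrm M_p)$ implies $(\mathrm J_p)$. In $(\mathrm J_p)$, the mean sequence is allowed to depend on $z$.

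**Lemma 3.** *Condition (c) implies $(\mathrm M_p)$.*

*Proof.* Let $\mathbf x,\mathbf y$ be separated. Put $\alpha=\inf f_{\mathbf x}$, $\alpha'=\inf f_{\mathbf y}$ and $\Delta=\min_{i,k} d(x_i,y_k)$. Separation gives
$$\delta:=\Delta^2/6-\max(\alpha,\alpha')>0.$$
Let $\mu_i=\mu_{x_iy_i}$ and $\mathcal F=\frac13\sum_i W_2^2(\cdot,\mu_i)$. Testing $\mathcal F$ on two-point measures shows that $\inf\mathcal F\le(\alpha+\alpha')/2$.

Take $(\nu_n)$ as in (c). For each $n$, glue optimal couplings to get random points $Z\sim\nu_n$ and $Y_i\sim\mu_i$ with each pair $(Z,Y_i)$ optimal. Let $I$ be the number of indices $i$ with $Y_i=x_i$, so that $\mathbb EI=3/2$. Define
$$e=\tfrac13\sum_i d^2(Z,Y_i)-\tfrac I3\alpha-\big(1-\tfrac I3\big)\alpha'.$$
There are three cases.

* If $I=3$, then $e=f_{\mathbf x}(Z)-\alpha\ge0$.
* If $I=0$, then $e=f_{\mathbf y}(Z)-\alpha'\ge0$.
* Otherwise two of the $Y_i$ are at least $\Delta$ apart. Then $\sum_i d^2(Z,Y_i)\ge\Delta^2/2$, and so $e\ge\delta$.

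Thus $e\ge0$, and $\mathbb Ee=\mathcal F(\nu_n)-(\alpha+\alpha')/2$ tends to $0$. Consequently $\mathbb P(I\in\{1,2\})\to0$. Since $\mathbb EI=3/2$, both $\mathbb P(I=3)$ and $\mathbb P(I=0)$ tend to $1/2$.

Choose positive $\varepsilon_n\to0$ with $\mathbb P(e>\varepsilon_n)\to0$. Let
$$C_n=\{f_{\mathbf x}\le\alpha+\varepsilon_n\},\qquad C_n'=\{f_{\mathbf y}\le\alpha'+\varepsilon_n\}.$$
The disjoint events $\{I=3,\ Z\in C_n\}$ and $\{I=0,\ Z\in C_n'\}$ each have probability at least $\theta_n$, for some $\theta_n\to1/2$. Hence for every $w\in X$,
$$\mathbb E\,d^p(Z,w)\ge\theta_n\big(d^p(w,C_n)+d^p(w,C_n')\big)\ge2\theta_n\,2^{-p}\operatorname{dist}(C_n,C_n')^p.$$
By (c), $\limsup\operatorname{dist}(C_n,C_n')^p\le\frac13\sum_i d^p(x_i,y_i)$. Choose $m_n\in C_n$ and $m_n'\in C_n'$ realizing this distance up to $1/n$. ∎

**Lemma 4.** *$(\mathrm M_p)$ implies $(\mathrm B_p)$.*

*Proof.* We force uniqueness of the mean by including it among the data, as in [KP, Lemma 3.5]. Let $\gamma,\eta$ be geodesics, let $f(t)=d^p(\gamma_t,\eta_t)$, and suppose $f(t)>0$. For small $h$, the triples
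$$\mathbf x=(\gamma_{t-h},\gamma_t,\gamma_{t+h}),\qquad\mathbf y=(\eta_{t-h},\eta_t,\eta_{t+h})$$
are separated. Since $d^2(m,x_1)+d^2(m,x_3)\ge\frac12d^2(x_1,x_3)$, we have
$$f_{\mathbf x}(m)\ge f_{\mathbf x}(\gamma_t)+\tfrac13d^2(m,\gamma_t).$$
So every mean sequence of $\mathbf x$ converges to $\gamma_t$. Likewise, every mean sequence of $\mathbf y$ converges to $\eta_t$. Now $(\mathrm M_p)$ gives $3f(t)\le f(t-h)+f(t)+f(t+h)$, and Lemma 1 applies. ∎

**Proposition 5.** *$(\mathrm J_p)$ implies (ET).*

*Proof.* Let $u$ satisfy (2) at $q=0$, with seminorm $N$. If $N$ is not a norm, it is the absolute value of a linear form on $\mathbb R^2$, and $N^2$ is quadratic. So assume that $N$ is a norm.

Let $a_1,a_2,a_3$ be nonzero points of differentiability of $N$ with $a_1+a_2+a_3=0$. We will show that
$$\sum_i N^2(a_i)\le\sum_i N^2(a_i-v)\qquad\text{for all }v\in\mathbb R^2.\tag{6}$$

**Step 1: blow-up.** Let $r\downarrow0$ along a sequence, and write $d_r=d/r$. The points of $X$ chosen below depend on $r$. Put $x_i=u(ra_i)$ and choose $m$ with
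$$f_{\mathbf x}(m)\le\inf f_{\mathbf x}+r^3.$$
The numbers $d_r(m,x_i)$ are bounded, so after passing to a subsequence they converge to limits $A_i$. Let $A=(A_1,A_2,A_3)$, and let $|A|$ be its Euclidean length. Comparing $m$ with $u(rv)$ gives
$$|A|^2\le\sum_i N^2(a_i-v)\qquad\text{for all }v.$$
It therefore suffices to prove that $N(a_k)\le A_k$ for each $k$.

**Step 2: controlling all approximate means.** The mean supplied by $(\mathrm J_p)$ need not be close to $m$. We deal with this by moving the triple slightly towards $m$.

Fix $k$ and $0<\varepsilon<1$. Let $x_i'$ be the point at time $\varepsilon$ on a geodesic from $x_i$ to $m$. For $R>0$, let $z=u(-rRa_k)$. There is a constant $C$, independent of $R$, such that for small $r$ the $d_r$-diameter of $\mathbf x'$ is at most $C$ and $d_r(x_i',z)\ge RN(a_k)-C$. So if $R$ is fixed and large, then $\mathbf x'$ and $(z,z,z)$ are separated for small $r$. By $(\mathrm J_p)$, there is a point $m'$ with
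$$f_{\mathbf x'}(m')\le f_{\mathbf x'}(m)+r^3,\qquad d(m',z)\le\Big(\tfrac13\sum_i d^p(x_i',z)\Big)^{1/p}+r^2.\tag{7}$$
Along a further subsequence, $d_r(m',x_i')\to A_i'$. The first inequality in (7) gives $|A'|\le(1-\varepsilon)|A|$.

On the other hand, $f_{\mathbf x}(m)\le f_{\mathbf x}(m')+r^3$ and $d(m',x_i)\le d(m',x_i')+\varepsilon d(m,x_i)$. Hence
$$|A|\le|A'+\varepsilon A|\le|A'|+\varepsilon|A|\le|A|.$$
Equality holds throughout, which forces $A'=(1-\varepsilon)A$. In particular,
$$\limsup d_r(x_k,m')\le A_k.\tag{8}$$

**Step 3: sending $z$ far away.** Insert (7) and (8) into $d(x_k,z)\le d(x_k,m')+d(m',z)$. Dividing by $r$ and using (2), we obtain
$$(1+R)N(a_k)\le A_k+\Big(\tfrac13\sum_i\big(N(Ra_k+a_i)+\varepsilon A_i\big)^p\Big)^{1/p}.\tag{9}$$
The vector $A$ does not depend on $R$ or $\varepsilon$. As $R\to\infty$,
$$N(Ra_k+a_i)=RN(a_k)+DN(a_k)\,a_i+o(1).$$
The $p$-mean of three numbers of the form $T+O(1)$ differs from their arithmetic mean by $O(1/T)$ as $T\to\infty$. Since $\sum_i a_i=0$, the right side of (9) equals
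$$A_k+RN(a_k)+\tfrac\varepsilon3\sum_i A_i+o(1).$$
Let $R\to\infty$ and then $\varepsilon\to0$. This gives $N(a_k)\le A_k$, and (6) follows.

**Step 4: $N^2$ is quadratic.** The gradient $\Phi=\nabla (N^2)$ exists almost everywhere, and it is odd and locally bounded. Differentiating (6) at its minimum point $v=0$ gives $\sum_i\Phi(a_i)=0$. Thus
$$\Phi(a+b)=\Phi(a)+\Phi(b)\qquad\text{for almost every }(a,b).\tag{10}$$
Convolve (10) with a mollifier $\rho$ in each variable. Then, for all $a,b$,
$$(\Phi*\rho*\rho)(a+b)=(\Phi*\rho)(a)+(\Phi*\rho)(b).$$
Differentiating in $a$ and then setting $b=-a$ shows that $D(\Phi*\rho)$ is constant. So $N^2*\rho$ is a polynomial of degree at most two. The same holds for its locally uniform limit $N^2$. By homogeneity, $N^2$ is a quadratic form. ∎

Lemmas 3, 4 and 2 show that (c) implies displacement convexity. Lemma 3 and Proposition 5 show that (c) implies (ET). This proves **(c)⇒(b)**.

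## 5. Proof of (a)⇒(d)⇒(c)

We use the following results of Sturm [St, Propositions 4.3 and 4.4, Theorem 6.3]. In a complete CAT(0) space, every Radon probability measure $\lambda$ with finite first moment has a barycenter $\operatorname{bar}\lambda\in X$. If $\lambda\in P_2(X)$, then for all $z\in X$,
$$d^2(z,\operatorname{bar}\lambda)+\int d^2(\operatorname{bar}\lambda,y)\,d\lambda(y)\le\int d^2(z,y)\,d\lambda(y).\tag{11}$$
For measures with finite first moment,
$$d(\operatorname{bar}\lambda,\operatorname{bar}\lambda')\le W_1(\lambda,\lambda').\tag{12}$$

Assume (a), and fix $\Omega$ and $\nu$. The support of $\Omega$ is separable. Hence $\nu$ and all measures in this support are concentrated on one separable closed convex subset of $X$. The projection onto that subset is 1-Lipschitz [BH, II.2.4], so passing to the subset does not change $\sigma_p$. We may therefore assume that $X$ is separable.

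Choose optimal couplings $\pi_\mu$ of $\nu$ and $\mu$ depending measurably on $\mu$ [V, Corollary 5.22]. Let $\mathsf M$ be a random measure with law $\Omega$, and let $(Z,Y)$ have conditional law $\pi_{\mathsf M}$ given $\mathsf M$. Then $Z$ has law $\nu$ and is independent of $\mathsf M$. Moreover, $\mathbb E\,d^2(Z,Y)=\mathcal F_\Omega(\nu)$.

Let $\lambda_Z$ be the conditional law of $Y$ given $Z$. Put $Z'=\operatorname{bar}\lambda_Z$, and let $\nu'$ be the law of $Z'$. By (11),
$$\mathbb E\,d^2(Z,Z')+\mathbb E\,d^2(Z',Y)\le\mathcal F_\Omega(\nu).$$
The first term is at least $W_2^2(\nu,\nu')$. Since $Z'$ is a function of $Z$, it is independent of $\mathsf M$. So, given $\mathsf M$, the pair $(Z',Y)$ couples $\nu'$ with $\mathsf M$, and the second term is at least $\mathcal F_\Omega(\nu')$. This proves the first inequality of (d).

For the second inequality, assume $\int\sigma_p\,d\Omega<\infty$ and fix $\varepsilon>0$. Using a countable dense subset of $X$, choose a Borel map $\mu\mapsto w(\mu)$ with
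$$\|d(\cdot,w(\mu))\|_{L^p(\mu)}\le\sigma_p(\mu)+\varepsilon.$$
Then $\mathbb E\,d(Y,w(\mathsf M))<\infty$, so the law of $w(\mathsf M)$ has finite first moment. Let $\bar w$ be its barycenter. By independence, this law is also the conditional law of $w(\mathsf M)$ given $Z$. Thus (12) gives
$$d(Z',\bar w)\le\mathbb E\big[d(Y,w(\mathsf M))\mid Z\big].$$
Let $p'$ be the conjugate exponent, and let $g\ge0$ satisfy $\|g\|_{L^{p'}(\nu)}\le1$. Hölder's inequality, applied conditionally on $\mathsf M$, yields
$$\mathbb E\big[g(Z)\,d(Z',\bar w)\big]\le\mathbb E\big[g(Z)\,d(Y,w(\mathsf M))\big]\le\int\sigma_p\,d\Omega+\varepsilon.$$
The supremum of the left side over $g$ is $\|d(Z',\bar w)\|_{L^p}$, which is at least $\sigma_p(\nu')$. Letting $\varepsilon\to0$ proves (d).

Finally, assume (d). Apply it to each term of a minimizing sequence for $\Omega=\frac13\sum_i\delta_{\mu_i}$. The new sequence is still minimizing, and its terms satisfy
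$$\operatorname{var}_p(\nu_n')\le\Big(\tfrac13\sum_i\sigma_p(\mu_i)\Big)^p\le\tfrac13\sum_i\operatorname{var}_p(\mu_i).$$
This is (c). The proof of Theorem A is complete. ∎

## 6. Proof of Corollary C

If $X$ is CAT(0), then condition 1 follows from (11) and (12). Condition 2 holds because $X$ is Busemann and $X\times_2\mathbb R$ is CAT(0).

Conversely, condition 1 gives $(\mathrm M_p)$ with constant mean sequences. Lemma 4, Proposition 5 and Theorem B then show that $X$ is CAT(0).

Assume condition 2. By Proposition 5 and Theorem B, it suffices to prove $(\mathrm J_2)$. The symmetry argument below is Kell's [Ke2], and the link with Jensen's inequality goes back to Kuwae [Ku].

Define
$$D_o(x,y)=\frac d{ds}\Big|_{s=0+}d^2([o,x]_s,y).$$
By convexity, this derivative exists and is at most $d^2(x,y)-d^2(o,y)$.

Put $a=D_o(x,y)/2$. The convex function $s\mapsto d^2([o,x]_s,y)+(as-1)^2$ has right derivative zero at $s=0$. So the projection of $(y,1)$ onto the segment from $(o,0)$ to $(x,a)$ is $(o,0)$. The points $([o,y]_t,t)$ lie on the geodesic from $(o,0)$ to $(y,1)$, so they have the same projection. Since the projection is 1-Lipschitz and fixes $(x,a)$,
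$$d^2(o,x)+a^2\le d^2([o,y]_t,x)+(t-a)^2.$$
Differentiating at $t=0$ gives $D_o(y,x)\ge2a=D_o(x,y)$. Exchanging $x$ and $y$ shows that $D_o$ is symmetric.

By Ekeland's variational principle, each triple $\mathbf x$ has a mean sequence $(m_n)$ with $f_{\mathbf x}\ge f_{\mathbf x}(m_n)-\frac1n d(m_n,\cdot)$. Differentiate this inequality along the geodesic from $m_n$ to a point $z$:
$$-\tfrac1nd(m_n,z)\le\tfrac13\sum_i D_{m_n}(z,x_i)=\tfrac13\sum_i D_{m_n}(x_i,z)\le\tfrac13\sum_i d^2(x_i,z)-d^2(m_n,z).$$
Mean sequences are bounded, so $(\mathrm J_2)$ follows. ∎

## 7. Proof of Proposition D

Let $|v|_x$ be the Poincaré metric of curvature $-1$ on the unit disc. Let $\chi\ge0$ be a nonzero smooth function with compact support in the disc. Put
$$L(x,v)=F^2(x,v)=|v|_x^2+\varepsilon\chi(x)\sqrt{v_1^4+v_2^4}.$$
For small $\varepsilon>0$, compactness shows that $F$ is a complete, reversible, strongly convex Finsler metric of negative flag curvature. By the Finsler Cartan–Hadamard theorem [BCS, §9.4], its exponential maps are diffeomorphisms, smooth away from the origin. So its geodesics are minimizing, are determined by their endpoints, and depend smoothly on distinct endpoints.

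**The metric is not Busemann.** Ivanov and Lytchak [IL] proved that Busemann Finsler metrics are Berwald. All tangent norms of a connected Berwald manifold are linearly isometric [BCS, §10.1]. But the tangent norm of $F$ is Euclidean where $\chi=0$ and non-Euclidean where $\chi>0$.

By Lemma 2, it remains to prove $(\mathrm B_2)$ for small $\varepsilon$.

**Squared lengths of Jacobi fields are convex.** Work in the coordinates of the disc. For $v,w\ne0$, let $\gamma$ be the geodesic and $J$ the Jacobi field with $(\gamma,\dot\gamma,J,\dot J)(0)=(x,v,w,k)$. Set
$$H(x,v,w,k)=\frac{d^2}{dt^2}\Big|_{t=0}L(\gamma(t),J(t)).$$
The Jacobi equation expresses $\ddot J$ linearly in $(J,\dot J)$. So $H$ is a quadratic polynomial in $k$ with positive definite leading part $L_{vv}(x,w)(k,k)$. Therefore
$$h(x,v,w)=\min_kH(x,v,w,k)$$
is smooth in $(\varepsilon,x,v,w)$. It is positively 2-homogeneous in each of $v$ and $w$, and it is even in $w$. If $\varepsilon=0$ or $x\notin\operatorname{supp}\chi$, then $H=2|\nabla_tJ|^2+2|v\wedge w|^2$, so $h=2|v\wedge w|^2$.

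We claim that for every small $\varepsilon$, both $h$ and $\partial_wh$ vanish at $w=v$. For the Jacobi field $J=\dot\gamma$, the function $L(\gamma,J)$ is constant, so $H=0$. For any Jacobi field $I$, the derivative of $L(\gamma,\dot\gamma+\tau I)$ at $\tau=0$ is $L_v(\gamma,\dot\gamma)I$. By the Euler–Lagrange equation,
$$\frac d{dt}\big(L_v(\gamma,\dot\gamma)I\big)=L_x(\gamma,\dot\gamma)I+L_v(\gamma,\dot\gamma)\dot I .$$
The right side is the variation of the squared speed in a family of geodesics, so it does not depend on $t$. Hence the differential of $H$ in $(w,k)$ vanishes at $(v,\ddot\gamma(0))$. In particular $k=\ddot\gamma(0)$ is the minimizer for $w=v$, and the claim follows.

Now let $|v|_x=1$, and let $w$ be $v$ rotated by the angle $\theta$. By the claim and evenness, $h$ and $\partial_\theta h$ vanish for $\theta\in\pi\mathbb Z$. By Taylor's formula, $h/\sin^2\theta$ extends to a continuous function of $(\varepsilon,x,v,\theta)$. This function equals $2$ when $\varepsilon=0$ or $x\notin\operatorname{supp}\chi$. By compactness, it is positive everywhere for small $\varepsilon$.

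Thus $H\ge0$. By Lemma 1, $L(\gamma,J)$ is convex for every Jacobi field $J$ along a nonconstant geodesic $\gamma$.

**Proof of $(\mathrm B_2)$.** Given geodesics $\gamma,\eta$, let $c_i(t)=[\gamma_i,\eta_i]_t$ for $i=0,1$. For almost every small $e\in\mathbb R^2$, we have $c_0(t)\ne c_1(t)+e$ for all $t$. For such $e$, the map
$$u(s,t)=[c_0(t),c_1(t)+e]_s$$
is smooth, and $\partial_tu$ is a Jacobi field along each geodesic $u(\cdot,t)$. Hence the energy $\int_0^1L(u,\partial_tu)\,dt$ is convex in $s$. This energy is at least $d^2(u(s,0),u(s,1))$.

Let $e\to0$. Geodesics depend continuously on their endpoints, by uniqueness and the Arzelà–Ascoli theorem. We obtain
$$d^2(\gamma_s,\eta_s)\le(1-s)d^2(\gamma_0,\eta_0)+s\,d^2(\gamma_1,\eta_1).$$
Since $\gamma$ and $\eta$ are arbitrary, this is $(\mathrm B_2)$. ∎
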